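\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\title[Spiralling maximum curves]{The least growth of an entire function\\
with a spiralling maximum curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Problem~2.51 in the collection of Hayman and Lingham asks how slowly an entire function can grow if its maximum modulus points form a given spiral.
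We find the least growth, with the exact constant, for asymptotically prescribed spirals that wind regularly and faster than logarithmic spirals, and for those that wind more slowly.
For instance, if the argument along the curve is asymptotic to $cr^\kappa$, then $\log M(f,r)\geq(1+o(1))\,c^2\kappa\,r^{2\kappa}\log r/(8\pi^2)$.
Equality holds for a function whose maximum modulus set is a single curve from $0$ to $\infty$.
For fast spirals, the lower bound comes from a sharp inequality in one annulus, and the extremal functions are power series modelled locally on theta functions.
\end{abstract}
\maketitle

\section{Introduction and main result}

Let $f$ be an entire function. We assume throughout that $f$ is not of the form $c\zeta^n$, and we put
\[
M(f,r)=\max_{|\zeta|=r}|f(\zeta)|\qquad\text{and}\qquad \M(f)=\{\zeta:|f(\zeta)|=M(f,|\zeta|)\}.
\]
When all Taylor coefficients are positive, $\M(f)$ is the positive half-axis. A straight curve of maximum modulus points therefore says nothing about the growth of a transcendental function. We are concerned with curves that wind around the origin.
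\smallskip

It is convenient to use $x=\log r$ as parameter. A \emph{maximum curve} of $f$ on an interval $I\subset\R$ is a continuous function $\theta:I\to\R$ such that $e^{x+i\theta(x)}\in\M(f)$ for all $x\in I$. We say that $f$ has a \emph{single maximum curve} if $\M(f)$ meets every circle $|\zeta|=r>0$ exactly once. In that case $\M(f)$ is a curve from $0$ to $\infty$, described by a maximum curve on $\R$.
\smallskip

Blumenthal \cite{Bl} showed that $\M(f)$ is made up of analytic arcs, and Hayman \cite{Hay51} described it near the origin. The arcs need not join up: Hardy \cite{Har} produced discontinuities, Tyler \cite{Ty} produced isolated points, and Pardo-Sim\'on and Sixsmith \cite{PS20} prescribed discontinuities for functions of finite order. Problem~2.51 of Hayman and Lingham \cite{HL}, which goes back to the 1977 list \cite{ABB}, concerns functions with a single maximum curve. It asks for the minimum rate of growth of $M(f,r)$ in terms of the geometry of the curve, in particular when the curve is a given spiral with infinitely many turns.
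\smallskip

We prescribe the spiral asymptotically, by requiring $\theta(x)\sim\varphi(x)$ as $x\to\infty$. Some latitude is needed: for example, an exact logarithmic spiral is never a maximum curve (Section~\ref{sec:remarks}). The answer depends on whether the angular speed $\varphi'$ is large or small.

\begin{defin}
A positive function $\varphi\in C^2[x_*,\infty)$ is a \emph{regular fast spiral} if $\varphi'\geq e$, $\varphi'(x)\to\infty$, and, for some constant $C$,
\begin{equation}\label{eq:regular}
0\leq\frac{\varphi''}{\varphi'}\leq C\min\Bigl\{\frac{\varphi'}{\varphi},\ (\log\varphi')^2\Bigr\}.
\end{equation}
\end{defin}

Examples are $cx^p$ with $p>1$, $ce^{\kappa x}$ and $\exp(e^{\kappa x})$.

\begin{theo}\label{thm:main}
Let $\varphi$ be a regular fast spiral, and put
\[
V(x)=\frac1{2\pi^2}\int_{x_*}^x(x-t)\,\varphi'(t)^2\log\varphi'(t)\dd t .
\]
\begin{enumerate}
\item[(a)] If an entire function $f$ has a maximum curve on a half-line with $|\theta(x)|\sim\varphi(x)$, then
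\[
\log M(f,e^x)\geq(1+o(1))V(x),\qquad\text{as }x\to\infty.
\]
\item[(b)] There is an entire function $f$ with a single maximum curve such that $\theta(x)\sim\varphi(x)$ and $\log M(f,e^x)\sim V(x)$.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor:power}
Let $c,\kappa>0$. If $f$ has a maximum curve whose argument at radius $r$ is asymptotic to $cr^\kappa$, then
\[
\liminf_{r\to\infty}\frac{\log M(f,r)}{r^{2\kappa}\log r}\geq\frac{c^2\kappa}{8\pi^2}.
\]
For some $f$ with a single maximum curve of this kind, the quotient tends to $c^2\kappa/(8\pi^2)$.
\end{coro}

Thus the Archimedean spiral $\arg\zeta\sim|\zeta|$ requires order $2$ and infinite type, and the least growth is $r^2\log r/(8\pi^2)$. Part~(a) has no exceptional set of radii, and it allows $f$ to have other maximum modulus points. For slow spirals the dependence on $\varphi$ is linear.

\begin{theo}\label{thm:slow}
\begin{enumerate}
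\item[(a)] Every maximum curve of an entire function $f$ on $[x_*,\infty)$ satisfies
\[
\log M(f,e^x)\geq\frac1\pi\int_{x_*}^x|\theta(t)|\dd t-O(x),\qquad\text{as }x\to\infty.
\]
\item[(b)] Let $\varphi\in C^1[x_*,\infty)$ satisfy $\varphi'>0$, $\varphi\to\infty$ and $\varphi'\to0$. There is an entire function with a single maximum curve such that $\theta(x)\sim\varphi(x)$ and $\log M(f,e^x)\sim\pi^{-1}\int_{x_*}^x\varphi(t)\dd t$.
\end{enumerate}
\end{theo}

In the borderline case $\varphi(x)=cx$ we show that the least growth has order of magnitude $(\log r)^2$, but we do not find the constant. Nor do we characterize the curves that are exactly equal to some $\M(f)$.
\smallskip

We know of no earlier lower bound for the growth in terms of the winding of a maximum curve. The closest work on the constructive side is a recent theorem of Pardo-Sim\'on and Sixsmith \cite[Theorem~1.2]{PS26}. They place any sequence of points with distinct moduli tending to infinity inside $\M(f)$, and they obtain finite order when the moduli grow geometrically. Their theorem does not assert that the points are joined by a curve in $\M(f)$.
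\smallskip

Our approach follows Macintyre's form of the Wiman--Valiron method \cite{Mac}, see also \cite{Hay74}. The logarithmic derivative of $f$ at a maximum point equals the increasing function $a(x)=\frac{\mathrm d}{\mathrm dx}\log M(f,e^x)$, and where $a$ varies little, $f$ resembles a power of $\zeta$. Suppose that successive turns are a small distance $h$ apart in the variable $x$. At most points the curve is then so close to a circle that $|f|$ is constant on a short circular arc, up to a relative error of about $h^2$. Reflection in that arc shows that $f$ resembles a power on a much wider region. The regions that belong to different turns are disjoint, and this forces $a$ to increase by about $2h^{-1}\log(1/h)$ per turn. The examples use coefficients with a quadratic phase, a device familiar from the work of Clunie and Hayman \cite{CH}. The phase is tuned so that the effects of the two neighbouring turns on $|f|$ cancel to first order.
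\smallskip

Section~\ref{sec:prelim} estimates the cost of one turn, and Section~\ref{sec:general} proves the sharp inequality for an annulus. The lower bounds are deduced in Section~\ref{sec:lower}. Section~\ref{sec:sharp} contains the examples and some extensions.

\section{Maximum curves and the cost of one turn}\label{sec:prelim}

\subsection{Logarithmic coordinates}

In this section and the next, $I$ is a compact interval, and $f$ need only be holomorphic near the annulus $\{\log|\zeta|\in I\}$ and not of the form $c\zeta^n$, $n\in\Z$. Let $\theta$ be a maximum curve on $I$. With $z=x+iy$, write
\[
F(z)=f(e^z),\qquad u=\log|F|,\qquad B(x)=\log M(f,e^x),\qquad\gamma(x)=x+i\theta(x).
\]
The function $B$ is convex, and $u(z)\leq B(x)$ with equality on $\gamma$. Hence
\[
a(x):=\frac{F'}{F}(\gamma(x))
\]
is real and is a subgradient of $B$ at $x$. Since $a$ is continuous, $B\in C^1(I)$ and $B'=a$. The function $a$ is strictly increasing, for otherwise $F'/F$ would be constant. The arc $\gamma$ lies in the level set $\Im(F'/F)=0$, so it is rectifiable. For $J=[p,q]\subset I$ we put
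\[
\Delta(J)=a(q)-a(p),\qquad \osc_J\theta=\max_J\theta-\min_J\theta .
\]

We may multiply $F$ by $e^{-\ell(z)}$, where $\ell$ is affine with real coefficients. This subtracts $\ell$ from $B$, leaves $\theta$ and $\Delta$ unchanged, and keeps $|F|$ and $F'/F$ periodic. We may also reflect in either coordinate axis.

\subsection{A Schwarz--Pick estimate}

Let $\Phi$ be holomorphic with $|\Phi|\leq1$ on the vertical strip over $J=[m-s,m+s]$. Put $\rho=(1-|\Phi|)/(1+|\Phi|)$, so that $\rho\leq1-|\Phi|\leq2\rho$. Let $t(z)$ be the distance from $z$ to the boundary of the strip. The Schwarz--Pick lemma says that $\log\rho$ is $1$-Lipschitz for the hyperbolic metric of the disk $|z-m-iy|<s$. If $z'$ lies on the segment from $z=x+iy$ to $m+iy$, this gives
\begin{equation}\label{eq:SP1}
\frac{\rho(z')}{t(z')}\leq2\,\frac{\rho(z)}{t(z)},\qquad \rho(z)\leq\frac{2s}{t(z)}\,\rho(m+iy).
\end{equation}
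Applied in the disk of radius $t(z)$ about $z$, the same lemma gives
\begin{equation}\label{eq:SP2}
|\Phi'(z)|\leq\frac{4\rho(z)}{t(z)}\leq\frac{8s}{t(z)^2}\,\rho(m+iy).
\end{equation}

\begin{lem}\label{lem:SP}
Let $J=[m-s,m+s]\subset I$, $\Delta=\Delta(J)$ and $s\Delta\leq1/8$. Let $\ell$ be the affine function that agrees with $B$ at the ends of $J$, and let $\Phi=Fe^{-\ell}$.
\begin{enumerate}
\item[(i)] For $x\in J$ we have $\rho(m+i\theta(x))\leq2s\Delta$. On the segment from $\gamma(x)$ to $m+i\theta(x)$ we have $|\Phi|\geq1/2$ and $|\Phi'/\Phi|\leq16\Delta$.
\item[(ii)] If $[x_1,x_2]\subset J$ and $Y\subset\theta([x_1,x_2])$ is an interval of positive length, then
\[
a(x_1)-\frac{32s\Delta}{|Y|}\leq\frac1{|Y|}\int_Y u_x(m+iy)\dd y\leq a(x_2)+\frac{32s\Delta}{|Y|}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By convexity $|\Phi|\leq1$ on the strip, and on $\gamma$ we have $\rho\leq\ell-B\leq\Delta t$. By \eqref{eq:SP1}, $\rho\leq2\Delta t\leq1/4$ on the segment, and \eqref{eq:SP2} gives $|\Phi'|\leq8\Delta$ there. This proves (i) for interior points of $J$, and the endpoints follow by continuity.

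For (ii), choose a subarc of $\gamma$ over $[x_1,x_2]$ along which $\theta$ passes from one end of $Y$ to the other without leaving $Y$. Orient it upwards. Since $a$ is monotone, integration by parts shows that
\[
\Im\int\frac{F'}F\dd z=\int a\dd\theta
\]
along this arc lies between $a(x_1)|Y|$ and $a(x_2)|Y|$. By (i), the arc can be pushed horizontally onto the line $\Re z=m$ without meeting a zero of $F$. Each of the two horizontal sides contributes at most $16s\Delta$ to the imaginary part of the integral, because $\ell'$ is real. The vertical side contributes $\int_Yu_x(m+iy)\dd y$.
\end{proof}

\subsection{The cost of one turn}

A maximum curve can turn through an angle close to $\pi$ in a very thin annulus where $a$ is almost constant. The next result shows that it cannot make much more than one full turn in this way.

\begin{propo}\label{prop:turn}
There is an absolute constant $C_0$ such that, for every compact interval $J\subset I$,
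\[
|J|\,\Delta(J)\leq\tfrac14\qquad\Longrightarrow\qquad\osc_J\theta\leq2\pi+C_0|J|.
\]
\end{propo}

\begin{proof}
Put $w=|J|$, and let $q^*$ be the right endpoint of $J$. Call a closed subinterval a \emph{turn} if $\theta$ has oscillation at least $2\pi$ on it. We may assume that $J$ is a turn. By compactness there is a turn $[p,q]$ for which $\Delta_0=\Delta([p,q])>0$ is least. For a large absolute constant $K$, to be fixed in Step~2, set
\[
J_+=\{x\in J:a(x)\geq a(p)+K\Delta_0\},\qquad J_-=\{x\in J:a(x)\leq a(q)-K\Delta_0\},
\]
and let $J_1$ be the closure of the rest of $J$. We show that the oscillation is $O(w)$ on $J_\pm$ and at most $2\pi+O(w)$ on $J_1$. By reflection, $J_-$ is treated like $J_+$. The letter $C$ denotes absolute constants that do not depend on $K$, or on the constant $M$ below.

Normalize $F$ so that $B(p)=a(p)=0$. Then $B$ is increasing on $[p,q^*]$, with $0\leq B\leq1/4$, and $a(q)=\Delta_0$. Put
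\[
A(x)=\max_y|F'(x+iy)|,\qquad x_0=\frac{p+q}2,\qquad\hat a=\max\{a,\Delta_0\}.
\]
The function $\log A$ is convex by the three lines theorem, and $A\geq a$ on $[p,q^*]$. If $x\in[q,q^*]$, then $[p,x]$ is a turn, so the bound for $\rho$ in Lemma~\ref{lem:SP}(i) holds on the whole middle line of the strip over $[p,x]$. By \eqref{eq:SP2},
\begin{equation}\label{eq:Apoly}
A(x-t)\leq C\,a(x)\Bigl(\frac{x-p}t\Bigr)^2,\qquad 0<t\leq\frac{x-p}2 .
\end{equation}
The case $x=q$ also gives
\begin{equation}\label{eq:base}
A(x_0)\leq C\Delta_0,\qquad\text{and}\qquad\bigl||F|-1\bigr|\leq Cw\Delta_0\quad\text{on }\Re z=x_0.
\end{equation}
\smallskip

\noindent\emph{Step 1. We claim that}
\begin{equation}\label{eq:logint}
\int_{x_0}^{q^*}\log^+\frac{A(x)}{\hat a(x)}\dd x=O(w).
\end{equation}
Over $[x_0,q]$ this follows from \eqref{eq:Apoly} with $x=q$. Let $\lambda$ be the right derivative of $\log A$. Split $[q,q^*]$ into the intervals $E_0=\{w\lambda<2\}$ and $E_k=\{2^k\leq w\lambda<2^{k+1}\}$, $k\geq1$. Put $t_k=2^{-k}w$. For $x\in E_k$ and $t\leq\min\{t_k,x-p\}$, convexity gives $A(x)\leq e^2A(x-t)$. Taking $t=\min\{t_k,(x-p)/2\}$ in \eqref{eq:Apoly}, we obtain
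\begin{equation}\label{eq:crude}
A\leq C4^ka\qquad\text{on }E_k.
\end{equation}

Now let $k\geq1$, let $e_k$ be the left endpoint of $E_k$, and let $M\geq1$. Suppose that $x\in E_k$ and $x-e_k\geq(2M+k)t_k$. Put $s=Mt_k$ and $x'=x-s$. On $[x_0,e_k]$ we have $A\leq CA(e_k)$, by convexity, \eqref{eq:base} and $A(e_k)\geq\Delta_0$. On $E_k$ the function $A$ grows at least like $e^{x/t_k}$, so $A(e_k)\leq2^{-k}A(x')$ and $A(x')\leq e^{-M}A(x)$. Therefore
\[
S:=\max_y\bigl||F(x'+iy)|-1\bigr|\leq Cw\Delta_0+\int_{x_0}^{x'}A\leq Ct_kA(x')\leq Ct_ke^{-M}A(x).
\]
The function $\Phi=Fe^{-B(x)}$ is bounded by $1$ on the strip over $[x-2s,x]$. Since $e^{B(x)}\leq(1+S)e^{sa(x)}$, it satisfies $\rho\leq2S+sa(x)$ on the middle line. By \eqref{eq:SP2},
\[
A(x)\leq e^2A(x-t_k)\leq CMe^{-M}A(x)+CM^2a(x).
\]
Fix $M$ so that the first coefficient is at most $1/2$. Then $A=O(a)$ on $E_k$, except on an interval of length $(2M+k)2^{-k}w$, where we use \eqref{eq:crude}. Summing over $k$ proves \eqref{eq:logint}.
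\smallskip

\noindent\emph{Step 2. The interval $J_+$.}
Put $\alpha_j=2^jK\Delta_0$ for $j\geq0$. The set $J_+$ is the union of the nonempty intervals $P_j=\{x\in J:\alpha_j\leq a(x)\leq2\alpha_j\}$. Let $\eta_j$ be the right endpoint of $P_j$, and let $W=\eta_j-p$. We have $A(p+3W/4)\leq C\alpha_j$ by \eqref{eq:Apoly}, $A(x_0)\leq C\alpha_j/K$ by \eqref{eq:base}, and $p\leq x_0\leq p+W/2$. Convexity of $\log A$ gives
\[
A(p+W/2)\leq CK^{-1/3}\alpha_j\leq\alpha_j/4,
\]
once $K$ is fixed large enough.

Let $m_j$ be the last point of $[p+W/2,\eta_j]$ at which $A\leq\alpha_j/4$, and put $s_j=\eta_j-m_j$. The point $m_j$ lies to the left of $P_j$, because $A\geq a$. Apply Lemma~\ref{lem:SP} to $[m_j-s_j,\eta_j]\subset[p,\eta_j]$, on which $\Delta\leq2\alpha_j$, with $Y=\theta(P_j)$. For $y\in Y$ we have $|F(m_j+iy)|\geq1/2$, and hence $|u_x(m_j+iy)|\leq\alpha_j/2$. Part (ii) yields $\alpha_j-64s_j\alpha_j/|Y|\leq\alpha_j/2$, that is,
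\[
\osc_{P_j}\theta\leq128s_j .
\]
If $m_j<x<\eta_j$, then $\hat a(x)/2\leq\alpha_j<4A(x)$. For a given $x$, this holds for at most $4+\log_2^+(A(x)/\hat a(x))$ values of $j$. By \eqref{eq:logint}, $\sum_js_j=O(w)$, and so $\osc_{J_+}\theta=O(w)$.
\smallskip

\noindent\emph{Step 3. The interval $J_1$.}
Here $\Delta(J_1)\leq2K\Delta_0$. Put $n=\lceil16K\rceil$ and $\eta=256Kw$, and suppose that $\osc_{J_1}\theta\geq2\pi+n\eta$. After a reflection and a translation, $\theta$ vanishes at a point of $J_1$ and equals $2\pi+n\eta$ at a later one. Let $\xi(t)$ be the first point, from the former on, at which $\theta=t$. For $1\leq j\leq n$ consider
\[
U_j=[\xi((j-1)\eta),\xi(j\eta)],\qquad U_j'=[\xi(2\pi+(j-1)\eta),\xi(2\pi+j\eta)].
\]
For some $j$ we have $\Delta(U_j)+\Delta(U_j')\leq2\Delta(J_1)/n\leq\Delta_0/4$. Apply Lemma~\ref{lem:SP}(ii) on $J_1$ to $Y=[(j-1)\eta,j\eta]$ and to $Y+2\pi$. The two averages coincide, so
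\[
a(\min U_j')-a(\max U_j)\leq32w\Delta(J_1)/\eta\leq\Delta_0/4 .
\]
Thus $[\min U_j,\max U_j']$ is a turn with $\Delta\leq\Delta_0/2$. This contradicts the choice of $\Delta_0$.
\end{proof}

\section{A general estimate in an annulus}\label{sec:general}

The following inequality requires no regularity of the curve.

\begin{theo}\label{thm:annulus}
For every $\varepsilon\in(0,1)$ there is $h_0>0$ with the following property. Let $|I|=T$ and $\osc_I\theta=2\pi N>0$, and put $h=T/N$. If $h\leq h_0$ and $N\geq h^{-\varepsilon}$, then
\[
\Delta(I)\geq(2-\varepsilon)\,\frac{N^2}T\log\frac NT .
\]
\end{theo}

In this section $h$ is small, $L=\log(1/h)$ and $Q=e^{\sqrt L}$. Thus $Q$ exceeds every power of $L$ and is smaller than every positive power of $1/h$. All asymptotic notation refers to $h\to0$ and is uniform in $f$ and $\theta$. A point $x_0\in I$ is called \emph{flat} if it lies in an interval $J\subset I$ with
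\begin{equation}\label{eq:flat}
|J|\leq h^2Q^2,\qquad\Delta(J)\leq Q^2,\qquad\theta(J)\supset[\theta(x_0)-hQ,\theta(x_0)+hQ].
\end{equation}

\begin{lem}\label{lem:flat}
For every $\delta\in(0,1)$ there is $c>0$ such that the following holds for small $h$. Let $x_0$ be flat. Let $x_-<x_0<x_+$ be points of $I$ with $\theta(x_\pm)\equiv\theta(x_0)\pmod{2\pi}$, and let $X$ satisfy
\[
hL^{-3}\leq X\leq|x_\pm-x_0|\leq hL,\qquad X\bigl(a(x_+)-a(x_-)\bigr)\leq2L .
\]
Then
\[
\Bigl|\frac{F'}F(x+i\theta(x_0))-a(x_0)\Bigr|\leq h^{c-1},\qquad\text{for }|x-x_0|\leq\delta X.
\]
\end{lem}

\begin{proof}
Normalize so that $\gamma(x_0)=0$ and $B(0)=a(0)=0$. On $[-X,X]$ we then have $|a|\leq2L/X$, $B\geq0$ and $B(x)+B(-x)\leq2L$.

Let $|y|\leq hQ$, and choose $x'$ in the interval $J$ of \eqref{eq:flat} with $\theta(x')=y$. In the disk of radius $X/L$ about $\gamma(x')$ we have $|F|\leq e^4$, and $|F|\geq1$ at the centre. Hence $F$ has no zeros, and $|(F'/F)'|=O(L^2/X^2)$, in a concentric disk of comparable radius. Since $|x'|\leq h^2Q^2$ and $|a(x')|\leq Q^2$, we get $|F'/F|\leq Q^3$ on the segment from $\gamma(x')$ to $iy$. Consequently
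\begin{equation}\label{eq:axis}
\Bigl|\frac{F'}F(iy)\Bigr|\leq Q^3,\qquad-h^2Q^5\leq u(iy)\leq0,\qquad\text{for }|y|\leq hQ.
\end{equation}

Write $R(d,H)=\{|x|\leq dX,\ |y|\leq H\}$. Call $d\in[0,1)$ \emph{attained} if there are $c>0$ and $n\geq0$, depending only on $d$, such that $|F'/F|\leq h^{c-1}$ on $R(d,hQL^{-n})$ for small $h$. By \eqref{eq:axis}, $0$ is attained. We prove that if $d$ is attained, then so is every positive $d_1<1/(2-d)$. The iterates of $0$ under $d\mapsto1/(2-d)$ tend to $1$, so this proves the lemma.

Put $H=hQL^{-n}$ and $\sigma=H/L$. By \eqref{eq:axis} and the assumption on $d$, we have $u=o(1)$ on $R(d,H)$. The function
\[
\beta(x)=\max_y\log\bigl|F(z)e^{z^2/\sigma^2}\bigr|=\frac{x^2}{\sigma^2}+\max_y\Bigl(u(x+iy)-\frac{y^2}{\sigma^2}\Bigr)
\]
is convex. We have $\beta(\pm dX)\leq o(1)$, because for $|y|>H$ the bracket is at most $2L-L^2$. At $x=x_\pm$ the maximum is attained for $y=0$, since $\theta(x_\pm)\in2\pi\Z$. So $a(x_\pm)+2x_\pm/\sigma^2$ is a subgradient of $\beta$ at $x_\pm$. As $|x_\pm|=o(\sigma)$, it follows that
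\[
\beta(\pm X)\leq(1-d)X|a(x_\pm)|+o(1).
\]
Adding these two inequalities gives
\begin{equation}\label{eq:sides}
u(X+iy)+u(-X+iy)\leq2(1-d)L+3,\qquad\text{for }|y|\leq\sigma .
\end{equation}

Consider the holomorphic function $\Psi(z)=F(z)\overline{F(-\bar z)}$ on the rectangle $0\leq x\leq X$, $|y|\leq\sigma$. On the left side $\Psi=|F|^2$, so $\log|\Psi-1|\leq-2L+o(L)$ by \eqref{eq:axis}. On the right side $\log|\Psi-1|\leq2(1-d)L+O(1)$ by \eqref{eq:sides}. On the horizontal sides $\log|\Psi-1|\leq2L+1$, and these sides have harmonic measure $o(1)$ at points with $|y|\leq\sigma/2$, since $X=o(\sigma)$. At such points, therefore,
\[
\log|\Psi(z)-1|\leq-2L\Bigl(1-(2-d)\frac xX\Bigr)+o(L).
\]
Fix $d_1<d_2<d_3<1/(2-d)$. Then $|\Psi|\geq1/2$ on $R(d_3,\sigma/2)$. On this rectangle $F$ has no zeros and $|u|\leq2L+1$, so $|F'/F|=O(L/X)=O(L^4/h)$ on $R(d_2,\sigma/3)$.

Finally, apply the two constants theorem to $F'/F$ in each half of $R(d_2,\sigma/3)$, using \eqref{eq:axis} on the imaginary axis. At points of $R(d_1,\sigma/4)$ the harmonic measure of that side is at least some $c_1=c_1(d_1,d_2)>0$. Hence $|F'/F|\leq h^{c_1/2-1}$ there, and $d_1$ is attained.
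\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annulus}]
We may assume that $\Delta(I)\leq2NL/h$. After a reflection and a translation, $\theta$ vanishes at a point of $I$ and equals $2\pi N$ at a later one. For $0\leq t\leq2\pi N$, let $\xi(t)$ be the first point, from the former on, at which $\theta=t$. Put $J_t=[\xi(t-hQ),\xi(t+hQ)]$ whenever this is defined. By monotonicity,
\[
\int|J_t|\dd t\leq2Nh^2Q,\qquad\int\Delta(J_t)\dd t\leq4NLQ .
\]
So $J_t$ is defined and satisfies \eqref{eq:flat}, with $x_0=\xi(t)$, for all $t$ outside a set of measure $O(NL/Q)$. Choose $y\in[0,2\pi)$ such that only $O(NL/Q)$ of the points $t_k=y+2\pi k\in[0,2\pi N]$ belong to this exceptional set. Write
\[
x_k=\xi(t_k),\qquad g_k=x_{k+1}-x_k,\qquad\Delta_k=a(x_{k+1})-a(x_k).
\]
Call $k$ \emph{good} if $t_{k-1},t_k,t_{k+1}$ are defined and not exceptional, and
\[
g_{k-1},\,g_k\leq hL,\qquad\Delta_{k-1},\,\Delta_k\leq L^2/h .
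\]
Since $\sum g_k\leq Nh$ and $\sum\Delta_k\leq2NL/h$, all but $O(N/L)$ indices are good.

Let $k$ be good and $j\in\{k-1,k\}$. The interval $[\xi(t_j-hQ),\xi(t_{j+1}+hQ)]$ has length at most $2hL$, and $\theta$ has oscillation at least $2\pi+2hQ$ on it. Proposition~\ref{prop:turn} gives $(g_j+2h^2Q^2)(\Delta_j+2Q^2)>1/4$. Hence
\begin{equation}\label{eq:separated}
g_j\geq\frac h{5L^2},\qquad\Delta_j\geq\frac1{5hL}.
\end{equation}
For good $k$ define
\[
r_k=\frac{2L}{\Delta_{k-1}+\Delta_k},\qquad X_k=\min\{r_k,g_{k-1},g_k\}\in\Bigl[\frac h{5L^2},hL\Bigr].
\]
Fix $\delta\in(2/3,1)$ and apply Lemma~\ref{lem:flat} at $x_k$, with $x_\pm=x_{k\pm1}$ and $X=X_k$. It shows that $(F'/F)(x+iy)$ is within $h^{c-1}$ of $a(x_k)$ for $|x-x_k|\leq\delta X_k$. By \eqref{eq:separated}, these intervals are pairwise disjoint. Therefore
\begin{equation}\label{eq:packing}
2\delta\sum_{k\text{ good}}X_k\leq T,\qquad\text{and}\qquad\delta(X_k+X_{k+1})\leq g_k\quad\text{if $k$ and $k+1$ are good.}
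\end{equation}

It remains to pass from $X_k$ to $r_k$. Put $\varkappa=1/\delta-1<1/2$ and $n=\lceil\log_2(5L^3)\rceil$. Let $\mathcal G$ be the set of $k$ such that every index within distance $n+1$ of $k$ is good. Then $|\mathcal G|=(1+o(1))N$. If $k\in\mathcal G$ and $X_k<r_k$, then $X_k$ equals $g_{k-1}$ or $g_k$, and \eqref{eq:packing} gives a neighbour $k'$ with $X_{k'}\leq\varkappa X_k$. Repeat the argument with $k'$. The process cannot reverse direction, and it stops within $n$ steps at a good index $j$ with $X_j=r_j$. Thus $1/X_k\leq\varkappa^{|k-j|}/r_j$. By the Cauchy--Schwarz inequality and \eqref{eq:packing},
\[
\frac{2\delta|\mathcal G|^2}T\leq\sum_{k\in\mathcal G}\frac1{X_k}\leq\frac{1+\varkappa}{1-\varkappa}\sum_{j\text{ good}}\frac1{r_j}\leq\frac{1+\varkappa}{1-\varkappa}\cdot\frac{\Delta(I)}L .
\]
Taking $\delta$ close to $1$, and then $h$ small, proves the theorem.
\end{proof}

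\section{Proof of the lower bounds}\label{sec:lower}

Let $\varphi$ be a regular fast spiral. Put $\omega=\varphi'$ and $W=\omega\log\omega$, so that $2\pi^2V''=W\omega$. By \eqref{eq:regular}, $\omega$ is nondecreasing and changes by a bounded factor over a small multiple of the distance $(\log\omega)^{-2}$. Also $(W\varphi)'=O(W\omega)$. Hence
\begin{equation}\label{eq:V}
W\varphi=O(V'),\qquad\frac{W\omega}{(\log\omega)^2}=O(V'),\qquad\frac{W\omega}{(\log\omega)^4}=O(V).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
After a reflection, $\theta=\varphi+\epsilon$ with $\epsilon=o(\varphi)$. Fix $\varepsilon\in(0,1/2)$ and a large $x_1$. Define $x_{n+1}=x_n+T_n$, where $T_n=(\log\omega_n)^{-3}$ and $\omega_n=\omega(x_n)$. Then $x_n\to\infty$, and $\omega\sim\omega_n$ on $[x_n,x_{n+1}]$. Write $W_n=W(x_n)$ and $\Theta_n=\theta(x_{n+1})-\theta(x_n)$.

If $\Theta_n\geq\omega_nT_n/2$, then Theorem~\ref{thm:annulus} applies to $[x_n,x_{n+1}]$, because $h\leq4\pi/\omega_n$ and $N=T_n/h\geq h^{-1/2}$. It gives
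\[
a(x_{n+1})-a(x_n)\geq\frac{1-\varepsilon}{2\pi^2}\,\frac{\Theta_n^2}{T_n}\log\omega_n\geq\frac{1-\varepsilon}{2\pi^2}\,W_n\,(2\Theta_n-\omega_nT_n).
\]
If $\Theta_n<\omega_nT_n/2$, the last expression is negative, so it is still a lower bound. Now
\[
2\Theta_n-\omega_nT_n=(1+o(1))\,\omega_nT_n+2\bigl(\epsilon(x_{n+1})-\epsilon(x_n)\bigr).
\]
Since $W$ and $\varphi$ are nondecreasing, summation by parts and \eqref{eq:V} give
\[
\sum_{n<m}W_n\bigl(\epsilon(x_{n+1})-\epsilon(x_n)\bigr)=o\bigl(W_m\varphi(x_m)\bigr)=o\bigl(V'(x_m)\bigr).
\]
Therefore $a(x_m)\geq(1-\varepsilon-o(1))V'(x_m)$. By \eqref{eq:V} we have $V'(x_{m+1})\sim V'(x_m)$, so the same inequality holds for all large $x$. Integrate, and let $\varepsilon\to0$.
\end{proof}

For Theorem~\ref{thm:slow}(a) we use the classical device of counting real zeros of an auxiliary entire function by Jensen's formula, compare \cite{HK}.

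\begin{proof}[Proof of Theorem~\ref{thm:slow}(a)]
For $y_1<y_2<y_1+2\pi$ put
\[
H(\zeta)=f(e^{iy_1}\zeta)\overline{f(e^{iy_1}\bar\zeta)}-f(e^{iy_2}\zeta)\overline{f(e^{iy_2}\bar\zeta)} .
\]
For real $\zeta$ this equals $|f(e^{iy_1}\zeta)|^2-|f(e^{iy_2}\zeta)|^2$. As $f$ is not a monomial, we can choose $y_1,y_2$ so that $H\not\equiv0$. We have $H(e^x)\geq0$ when $\theta(x)\equiv y_1$, and $H(e^x)\leq0$ when $\theta(x)\equiv y_2$, modulo $2\pi$. These two events alternate at least $|\theta(x)|/\pi-O(1)$ times on $[x_*,x]$. So $H$ has at least $|\theta(x)|/\pi-O(1)$ zeros in $(0,e^x]$, counted with multiplicity. The angles $y_1+\pi$ and $y_2+\pi$ give the same count in $[-e^x,0)$. Since $M(H,r)\leq2M(f,r)^2$, Jensen's formula yields
\[
\frac2\pi\int_{x_*}^x|\theta(t)|\dd t\leq2\log M(f,e^x)+O(x).\qedhere
\]
\end{proof}

\section{Sharpness and extensions}\label{sec:sharp}

Call a smooth function on $\R$ with $2\pi$-periodic modulus \emph{peaked} if its modulus has exactly one maximum point modulo $2\pi$, with negative second derivative there. This property is stable under small $C^2$ perturbations. If $y\mapsto F(x+iy)$ is peaked for every $x$, then $f$ has a single maximum curve, which is analytic by the implicit function theorem.

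\subsection{Power series attached to a path}

Let $\Lambda:[0,\infty)\to\mathbb C$ be smooth, with $\Re\Lambda$ strictly increasing to $\infty$. It defines the entire function
\begin{equation}\label{eq:series}
f(\zeta)=\sum_{n\geq0}\exp\Bigl(-\int_0^n\Lambda(s)\dd s\Bigr)\zeta^n .
\end{equation}
For real $\nu\geq0$ we centre the series at the index $\nu$, by setting
\[
E_\nu(j)=\int_\nu^{\nu+j}\bigl(\Lambda(s)-\Lambda(\nu)\bigr)\dd s,\qquad P_\nu(v)=\sum_{\nu+j\in\{0,1,2,\dots\}}e^{ijv-E_\nu(j)}.
\]
The function $\Re E_\nu$ is convex and has its minimum $0$ at $j=0$. With $x=\Re\Lambda(\nu)$,
\begin{equation}\label{eq:centre}
|F(\Lambda(\nu)+iv)|=e^{B_0(x)}|P_\nu(v)|,\qquad B_0(x)=\nu x-\int_0^\nu\Re\Lambda,\qquad B_0'(x)=\nu .
\end{equation}
Where $\Lambda'$ is close to a constant $\tau$, the model for $P_\nu$ is a theta function.

\begin{lem}\label{lem:theta}
Let $\alpha=\Re(1/\tau)$. If $\alpha$ is sufficiently large and $|\tau|^{-2}e^{-2\pi^2\alpha}$ is sufficiently small, then $\sum_{j\in\Z-\nu}e^{ijv-\tau j^2/2}$ is peaked for every real $\nu$, at a point with $|v|<1$.
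\end{lem}

\begin{proof}
By Poisson summation, the sum is a constant multiple of
\[
\sum_{k\in\Z}e^{2\pi ik\nu}e^{-(v+2\pi k)^2/(2\tau)}=e^{-v^2/(2\tau)}(1+Z(v)).
\]
For $|v|\leq1/\alpha$ and $m\leq2$ we have $Z^{(m)}=O(|\tau|^{-m}e^{-2\pi^2\alpha})$. So the logarithm of the modulus has negative second derivative there. For $1/\alpha\leq|v|\leq\pi$ the modulus is at most $e^{-1/(2\alpha)}+O(e^{-\pi^2\alpha/2})$, which is less than its value $1+O(e^{-2\pi^2\alpha})$ at $0$.
\end{proof}

Lemma~\ref{lem:theta} alone would miss the constant in Theorem~\ref{thm:main} by a factor $2$. We recover this factor by cancelling the terms $k=\pm1$. Let $D(x)\geq3$ and $b(x)$ be smooth functions on $\R$ such that
\begin{enumerate}
\item[(i)] $2+(\log D)^{-1/2}\leq b\leq5$;
\item[(ii)] $|b^{(l)}|+|(\log D)^{(l)}|\leq C_l(\log D)^{4l}$ for every $l\geq1$;
\item[(iii)] for each $x$, either $b(x)=5$, or $D$ is constant within distance $D(x)^{-1/2}$ of $x$, with value in $\Z+\frac12$.
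\end{enumerate}
We say that $\Lambda$ \emph{follows} $(D,b)$ on an interval if, on that interval,
\begin{equation}\label{eq:follow}
\Lambda'(s)=\frac{b\log D}{D^2}+\frac{2\pi i}D,\qquad\text{with $D$ and $b$ evaluated at }\Re\Lambda(s).
\end{equation}

\begin{lem}\label{lem:peak}
Let $x=\Re\Lambda(\nu)$. Suppose that $\nu\geq10D(x)$ and that $\Lambda$ follows $(D,b)$ for $|s-\nu|\leq10D(x)$. If $D(x)$ is large enough in terms of the constants $C_l$, then $P_\nu$ is peaked at a point with $|v|<1$, and $\log\max|P_\nu|=O(\log D(x))$.
\end{lem}

\begin{proof}
Write $D=D(x)$, $b=b(x)$, $L=\log D$ and $\alpha=bL/(4\pi^2)$. The symbol $O^*(\cdot)$ denotes a bound up to a factor $L^{O(1)}$. Put $j=Dw/(2\pi)$ and
\[
E_\nu(j)=\frac{iDw^2}{4\pi}+q(w).
\]
For $|w|\leq40$, the point $\Re\Lambda(\nu+j)$ stays within $O(L/D)$ of $x$. Let $\tilde D(w)$ and $\tilde b(w)$ be the values of our two functions at that point. By (ii), all derivatives of $\tilde b$ and $\log\tilde D$ are $O^*(1/D)$. We have $q(0)=q'(0)=0$ and
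\[
q''=\frac{\tilde b\log\tilde D}{4\pi^2}\Bigl(\frac D{\tilde D}\Bigr)^2+\frac{iD}{2\pi}\Bigl(\frac D{\tilde D}-1\Bigr).
\]
Hence, on $|w|\leq40$ and together with any fixed number of derivatives,
\begin{equation}\label{eq:q}
\Re q=\tfrac12\alpha w^2+O^*(1/D),\qquad\Im q=O^*(1).
\end{equation}
If $b\neq5$, then (iii) gives $\Im q=0$.

Let $\chi$ be a fixed smooth cutoff, equal to $1$ on $[-30,30]$ and supported in $[-40,40]$, and put $g=\chi e^{-q}$. All derivatives of $g$ are $O^*(1)$. By convexity, $\Re E_\nu(j)\geq22L|w|/30$ for $|w|\geq30$. So inserting $\chi$ changes $P_\nu$ by $O(D^{-19})$ in $C^2$. Poisson summation and the Fresnel integral now give, for $|v|\leq\pi$,
\begin{equation}\label{eq:poisson}
\frac{|P_\nu(v)|}{\sqrt D}=\Bigl|\sum_{k\in\Z}T_k(v)+O(D^{-17})\Bigr|,\qquad T_k(v)=e^{i\pi Dk^2}e^{ik(Dv+2\pi\nu)}S(v+2\pi k).
\end{equation}
Here the error is measured in $C^2$, and $S$ is defined by $\widehat S(\xi)=e^{i\pi\xi^2/D}\widehat g(\xi)$. Expanding this multiplier by Taylor's formula, we find
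\[
S(w)=\sum_{l=0}^{9}\frac1{l!}\Bigl(\frac{-i\pi}D\Bigr)^lg^{(2l)}(w)+O^*\Bigl(\frac{D^{-10}}{(1+w^2)^2}\Bigr),
\]
and the remainder obeys the same bound after one or two differentiations. In particular, $S=e^{-q}(1+O^*(1/D))$ in $C^2[-8,8]$.

For $1/L\leq|v|\leq\pi$, the right side of \eqref{eq:poisson} is at most $e^{-\alpha/(2L^2)}+O^*(D^{-1/4})$. At $v=0$ it equals $1+O^*(1/D)$, which is larger. So we may restrict attention to $|v|\leq1/L$. There we write the right side as $|T_0||1+Z|$. We have
\[
\log|T_0|=-\tfrac12\alpha v^2+O^*(1/D)\quad\text{in }C^2,\qquad Z^{(m)}=O^*(D^{m-b/2})\quad\text{for }m\leq2.
\]
The terms of $Z$ other than $(T_1+T_{-1})/T_0$ contribute only $O^*(D^{m-2b})$ to $Z^{(m)}$.

Put $v_0=D^{-1}e^{\sqrt L/4}$. We claim that
\begin{equation}\label{eq:ripple}
\log|1+Z|=O^*\Bigl(\frac{|v|}D+\frac1{D^2}\Bigr)\quad\text{for }|v|\leq\frac1L,\qquad(\log|1+Z|)''=o(1)\quad\text{for }|v|\leq v_0 .
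\end{equation}
If $b=5$, this is immediate from the bounds for $Z^{(m)}$. Otherwise $q$ is real and $e^{i\pi D}=\pm i$. By \eqref{eq:q},
\[
\frac{T_{\pm1}}{T_0}=e^{i\pi D}e^{\pm i(Dv+2\pi\nu)}D^{-b/2}\bigl(1+\eta_\pm(v)\bigr),
\]
where $\eta_\pm=O^*(|v|+1/D)$ and $\eta_\pm',\eta_\pm''=O^*(1)$. Without $\eta_\pm$, these two terms have a purely imaginary sum. Since $\log|1+Z|=\Re(Z-Z^2/2+\cdots)$, we obtain
\[
(\log|1+Z|)^{(m)}=O^*\bigl(D^{m-b/2}(|v|+1/D)+D^{m-b}\bigr),\qquad m=0,2 .
\]
By (i), $D^{1-b/2}\leq e^{-\sqrt L/2}$, and \eqref{eq:ripple} follows.

Thus $(\log|P_\nu|)''=-\alpha+o(1)<0$ for $|v|\leq v_0$. For $v_0\leq|v|\leq1/L$,
\[
\log\Bigl|\frac{P_\nu(v)}{P_\nu(0)}\Bigr|\leq-\tfrac12\alpha v^2+O^*(|v|/D)<0 .
\]
So $P_\nu$ is peaked, and $\max|P_\nu|\sim\sqrt D$.
\end{proof}

\subsection{Fast spirals}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
\emph{The choice of $D$ and $b$.}
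For $n\geq n_0$, with $n_0$ large, put
\[
D_n=\lfloor e^{\sqrt n}\rfloor+\tfrac12,\qquad L_n=\log D_n,\qquad b_n=2+2L_n^{-1/2}.
\]
Let $y_n$ be the first point at which $\omega\log\omega=\pi D_n$. Since $\log(D_{n+1}/D_n)\sim1/(2L_n)$, condition \eqref{eq:regular} gives $y_{n+1}-y_n\geq cL_n^{-3}$ for some $c>0$.

On $[y_n+5L_n^{-4},y_{n+1}]$ take $D=D_n$ and $b=b_n$. Divide the transition interval $[y_n,y_n+5L_n^{-4}]$ into five equal parts. On the first part raise $b$ from $b_{n-1}$ to $5$. On the third raise $D$ from $D_{n-1}$ to $D_n$. On the fifth lower $b$ to $b_n$. Use the same smooth step function, rescaled, for all these changes, and make no other changes. To the left of the fifth part for $n=n_0$, take $D=D_{n_0}$ and $b=5$. Then (i)--(iii) hold with constants independent of $n_0$.
\smallskip

\emph{The choice of $\Lambda$.}
Let $\tau_1=5L_{n_0}/D_{n_0}^2+2\pi i/D_{n_0}$ and $\alpha_1=\Re(1/\tau_1)$. As $n_0\to\infty$, we have $2\pi^2\alpha_1\sim\frac52L_{n_0}$ and $|1/\tau_1|\leq D_{n_0}$. Fix $n_0$ so large that $D_{n_0}$ exceeds the threshold in Lemma~\ref{lem:peak}, and Lemma~\ref{lem:theta} applies whenever $1/\tau$ lies on the segment from $\alpha_1$ to $1/\tau_1$.

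Choose a smooth function $\tau(s)$ on $[0,4]$ whose reciprocal stays on this segment, with $\tau=1/\alpha_1$ on $[0,1]$ and $\tau=\tau_1$ on $[2,4]$. For a large $R\geq20D_{n_0}$, define $\Lambda$ by
\[
\Lambda'(s)=\tau(s/R)\quad\text{for }0\leq s\leq4R,\qquad\Im\Lambda(0)=0,\qquad\Re\Lambda(4R)=y_{n_0},
\]
and by \eqref{eq:follow} for $s\geq4R$. Then $\Lambda$ follows $(D,b)$ on $[2R,\infty)$, and $\Re\Lambda$ increases to $\infty$. Let $f$ be given by \eqref{eq:series}.
\smallskip

\emph{The maximum curve is single.}
We check that $F(x+i\,\cdot)$ is peaked in three ranges.

For $\nu\geq3R$, Lemma~\ref{lem:peak} shows that $P_\nu$ is peaked.

Next let $R_1\leq\nu\leq3R$. With $c=\frac12\min\Re\tau>0$, we have $\Re E_\nu(j)\geq cj^2$ for $-\nu\leq j\leq R$, and $\Re E_\nu(j)\geq cRj$ for $j>R$ by convexity. For bounded $j$, the difference $E_\nu(j)-\tau(\nu/R)j^2/2$ is $O(1/R)$. So if first $R_1$ and then $R$ are large, $P_\nu$ is as close as we please in $C^2[-\pi,\pi]$ to the theta function of Lemma~\ref{lem:theta} with parameter $\tau(\nu/R)$. The moduli of these theta functions form a compact family. Hence $P_\nu$ is peaked.

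It remains to consider $x\leq\Re\Lambda(R_1)$, with $R_1$ now fixed. This corresponds to the function $f_R(\zeta)=f(e^{\Lambda(0)}\zeta)$ on the fixed disk $|\zeta|\leq e^{R_1/\alpha_1}$. As $R\to\infty$, $f_R$ converges locally uniformly to $f_\infty(\zeta)=\sum_{n\geq0}e^{-n^2/(2\alpha_1)}\zeta^n$, which has positive coefficients. The function $(|f_\infty(re^{iy})|^2-1)/r$ is smooth up to $r=0$. For each $r\geq0$ it has a unique maximum modulo $2\pi$, at $y=0$, and this maximum is nondegenerate. The same quotient for $f_R$ converges to it in $C^2$, uniformly for $r\leq e^{R_1/\alpha_1}$. So $f_R$ is peaked on all these circles when $R$ is large.
\smallskip

\emph{Asymptotics.}
Regard $\nu$ and $t=\Im\Lambda(\nu)$ as functions of $x=\Re\Lambda(\nu)$. By \eqref{eq:follow},
\[
\frac{\mathrm dt}{\mathrm dx}=\frac{2\pi D}{b\log D},\qquad\frac{\mathrm d\nu}{\mathrm dx}=\frac{D^2}{b\log D}.
\]
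We have $\pi D\sim\omega\log\omega$, and $b\to2$ outside the transition intervals. There the two derivatives are asymptotic to $\varphi'$ and $V''$, respectively. On the transition intervals they are comparable to $\varphi'$ and $V''$. The $n$th transition interval is shorter than $[y_{n-1},y_n]$ by a factor $O(1/L_n)$, and $\omega$ is asymptotically constant on $[y_{n-1},y_{n+1}]$. Hence $t\sim\varphi$ and $\nu\sim V'$.

By Lemma~\ref{lem:peak} and continuity, $\theta(x)=t+O(1)\sim\varphi(x)$. By \eqref{eq:centre} and \eqref{eq:V},
\[
\log M(f,e^x)=B_0(x)+O(\log D)\sim V(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
For $\varphi(x)=ce^{\kappa x}$ we have $V''(x)\sim c^2\kappa^3xe^{2\kappa x}/(2\pi^2)$. Therefore $V(x)\sim c^2\kappa\,xe^{2\kappa x}/(8\pi^2)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Slow spirals}

\begin{proof}[Proof of Theorem~\ref{thm:slow}(b)]
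For $n\geq1$ define $x_n$ by $\varphi(x_n)=\pi(n+n_0)$. The gaps $x_{n+1}-x_n$ tend to infinity, and all of them are large if $n_0$ is large. Let $T_n$ be the least of the gaps with indices $n-1$, $n$, $n+1$ that are defined. Put
\[
\theta_1=0,\qquad\theta_{n+1}=\theta_n+\pi-\frac1{T_n},\qquad c_n=\exp\Bigl(-\sum_{j=1}^n(x_j+i\theta_j)\Bigr),\qquad f(\zeta)=\sum_{n\geq0}c_n\zeta^n .
\]
Let $x_n\leq x\leq x_{n+1}$. Relative to $c_ne^{nz}$, the two adjacent terms of the series are $p=e^{z-x_{n+1}-i\theta_{n+1}}$ and $q=e^{x_n+i\theta_n-z}$. Put $\mu=\max\{|p|,|q|\}\leq1$. The remaining terms are $O(\mu e^{-T_n})$ in total, and $|pq|\leq\mu e^{-T_n/2}$. As a function of $y$, and in $C^2$,
\[
\Bigl|\frac{F(z)}{c_ne^{nz}}\Bigr|^2=1+|p|^2+|q|^2+2\Re\bigl(e^{-iy}Z\bigr)+O(\mu e^{-T_n/2}),\qquad Z=|p|e^{i\theta_{n+1}}+|q|e^{i\theta_n}.
\]
Since $|Z|\geq\mu\sin(1/T_n)$, the error is negligible. So $F(x+i\,\cdot)$ is peaked, at a point close to $\arg Z$. For $x\leq x_1$ the same argument applies with $n=0$ and $q=0$.

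As $x$ runs through $[x_n,x_{n+1}]$, $\arg Z$ moves within $[\theta_n,\theta_{n+1}]$ from near $\theta_n$ to near $\theta_{n+1}$. Hence $\theta(x)=\theta_n+O(1)\sim\varphi(x)$. Finally, $\log M(f,e^x)$ differs by $O(1)$ from the logarithm of the maximum term, whose derivative is $n=\varphi(x)/\pi+O(1)$.
\end{proof}

\subsection{Logarithmic spirals, irregular curves and the disk}\label{sec:remarks}

Let $c>0$. If $\theta(x)\sim cx$, then Theorem~\ref{thm:slow}(a) gives $\log M(f,r)\geq(c/(2\pi)+o(1))(\log r)^2$. This is the correct order of magnitude. In the proof of Theorem~\ref{thm:main}(b), take instead $1/\tau_1=\alpha_1(1-ic)$ with $\alpha_1$ large, and keep $\Lambda'=\tau_1$ on all of $[2R,\infty)$. The comparison with theta functions then applies to every $\nu\geq R_1$. It yields a single maximum curve with $\theta(x)=cx+O(1)$ and $\log M(f,r)=O((\log r)^2)$.
\smallskip

On the other hand, no maximum curve satisfies $\theta(x)=cx+d$ on an interval, with $c\neq0$. Otherwise the meromorphic function $F'/F$ would be symmetric in the line $y=cx+d$. Reflecting the period $2\pi i$ would produce a period with nonzero real part. Since $F'/F$ has a limit as $\Re z\to-\infty$, uniformly in $y$, it would be constant.
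\smallskip

Theorem~\ref{thm:annulus} also restricts curves with no regularity at all. Apply it to $I=[x_*,x]$ and use $a(x)\leq B(x+1)-B(x)$. Either $N\leq x^2$, or $N^2=O(xB(x+1))$. Thus, if $f$ has finite order $\varrho$, the argument along any maximum curve tending to infinity is $O(r^{\varrho/2+\varepsilon})$ for every $\varepsilon>0$. By Corollary~\ref{cor:power}, the exponent $\varrho/2$ cannot be lowered.
\smallskip

Finally, Theorem~\ref{thm:annulus} is local, so it applies in the unit disk. Suppose that the argument along a maximum curve is asymptotic to $c(1-r)^{-\kappa}$ as $r\uparrow1$, with $c,\kappa>0$. The annulus $1-2\delta\leq|\zeta|\leq1-\delta$ has $T\asymp\delta$ and $N\asymp\delta^{-\kappa}$. Integrating the resulting lower bound for $a$ shows that $\log M(f,r)$ is at least a positive multiple of $(1-r)^{-2\kappa}\log(1/(1-r))$ for $r$ close to $1$.

\end{document}
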